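\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\newcommand{\per}{\mathrm{per}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\tr}[2]{\langle #1\rangle_{#2}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{Optimal-time parameterized pattern matching \\ in small space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A pattern $P$ has a \emph{parameterized occurrence} in a text $T$ if a one-to-one renaming of its parameter letters turns it into a subword of $T$.
Let $n$ be the length of $T$, let $\Pi$ be the parameter alphabet, and let $\sigma$ be the number of distinct parameters in $P$.
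For read-only input, Shinohara and Yoshinaka [2026] recently found all such occurrences in $O(\sigma n)$ time with $O(|\Pi|)$ extra words.
In this paper, we remove the factor $\sigma$: linear time and $O(|\Pi|)$ words suffice, deterministically.
We also show that $O(\sigma n)$ time can be achieved with $O(1)$ words over any alphabet, using equality tests only, and that this number of tests is optimal.
Both algorithms come from a reduction of parameterized matching to exact matching.
Moreover, the reduction gives parallel algorithms, including one for Cartesian tree matching with linear work and doubly logarithmic time.
\end{abstract}

\section{Introduction}
How much memory is needed to find a pattern in a text quickly is a classical question of string processing.
The Knuth--Morris--Pratt algorithm takes linear time, but it stores a table as long as the pattern.
Galil and Seiferas first reduced the extra space to a logarithmic number of words~\cite{GS80} and then to a constant number~\cite{GS83}.
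Crochemore and Perrin~\cite{CP91} later reached the same bounds with their two-way algorithm.

We study this question for the parameterized model of Baker~\cite{Baker96}.
Letters are either constants or parameters, and two words match if a bijection on the parameter alphabet $\Pi$ maps one to the other.
For instance, if all letters are parameters, then $\mathtt{abac}$ matches $\mathtt{cacb}$ but not $\mathtt{caca}$.
The task is to report the subwords of a text $T$ of length $n$ that match a pattern $P$ of length $m\le n$.
We write $\sigma$ for the number of distinct parameters in $P$, or $1$ if there are none.

Amir et al.~\cite{AFM94} solved the problem in optimal time with a table of $m$ words.
Ideguchi et al.~\cite{IHYS23} gave the first efficient deterministic algorithm without such a table.
It takes $O(\sigma n)$ time and $O(|\Pi|+\log m)$ words.
Shinohara and Yoshinaka~\cite{SY26} then removed the term $\log m$.
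They also showed that their algorithm really spends $\Theta(\sigma n)$ time on some inputs.
So it has remained open whether optimal time is possible in space that depends only on the alphabet.
It has also remained open whether the time $O(\sigma n)$ needs more than constant space.

In this paper, we answer both questions. All our algorithms are deterministic.

\begin{restatable}{theorem}{Linear}\label{thm:linear}
If the parameters are integers in $[0,|\Pi|)$, all parameterized occurrences of $P$ in $T$ can be reported in $O(n+|\Pi|)$ time with $O(|\Pi|)$ extra words.
If the parameters come from an arbitrary ordered set, they can be reported in $O(n\log(\sigma+1))$ time with $O(\sigma)$ extra words.
\end{restatable}

\begin{restatable}{theorem}{Constant}\label{thm:constant}
All parameterized occurrences of $P$ in $T$ can be reported in $O(\sigma n)$ time with $O(1)$ extra words, using only equality tests on letters.
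\end{restatable}

The term $|\Pi|$ in the time bound is only the cost of initializing arrays.
Thus Theorem~\ref{thm:linear} improves the time of~\cite{SY26} in the same space, and Theorem~\ref{thm:constant} improves the space in the same time (see Table~\ref{tb:results}).
In Section~\ref{sec:lower} we explain in what sense these bounds are optimal.
Our method also works in parallel, and there it covers Cartesian tree matching~\cite{PBALP20} as well.

\begin{restatable}{theorem}{Parallel}\label{thm:parallel}
On a CRCW PRAM, Cartesian tree matching can be solved in $O(\log\log m)$ time with $O(n)$ work.
The same bounds hold for parameterized matching if the distance from each letter of $P$ and $T$ to its previous occurrence is given.
Without these distances, parameterized matching over an ordered alphabet takes $O(\log m)$ time and $O(n\log m)$ work.
\end{restatable}

\begin{table}[t]
\centering
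\begin{tabular}{l|l|l|l}
Algorithm & Parameters & Time & Extra words\\ \hline
Amir et al.~\cite{AFM94} & integers & $O(n)$ & $O(|\Pi|+m)$\\
Ideguchi et al.~\cite{IHYS23} & integers & $O(\sigma n)$ & $O(|\Pi|+\log m)$\\
Shinohara and Yoshinaka~\cite{SY26} & integers & $O(\sigma n)$ & $O(|\Pi|)$\\ \hline
Theorem~\ref{thm:linear} & integers & $O(n)$ & $O(|\Pi|)$\\
Theorem~\ref{thm:linear} & ordered & $O(n\log(\sigma+1))$ & $O(\sigma)$\\
Theorem~\ref{thm:constant} & equality tests only & $O(\sigma n)$ & $O(1)$
\end{tabular}
\caption{Deterministic parameterized matching on read-only input. The times do not include the initialization of arrays indexed by $\Pi$.}
\label{tb:results}
\end{table}

Our method resembles the argument by which Hamai et al.~\cite{HTNIBR} bound the number of non-equivalent parameterized squares in a word.
They carry a short parameterized period through a nested family of words, using lemmas that extend a period from a part to the whole.
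These lemmas hold because the letters of a periodic word are spread evenly, so that a subword spanning about $\sigma$ periods contains nearly all of them.
We too carry a short period through a nested family, and we stop at the first member where it is lost.
However, our members are not longer and longer subwords.
Each of them describes the pattern only through the equalities between letters at distance at most $\ell$, and it is $\ell$ that grows.
For this family the extension step needs an overlap that does not depend on $\sigma$ (Lemma~\ref{lem:extension}).
A similar even spread of letters, in a weighted form, is what makes constant space sufficient (Lemma~\ref{lem:spread}).

\subsection{Related work}
Periodicity lemmas for parameterized words were proved in~\cite{AG08,IHYS23,HTNIBR}, and an optimal one in~\cite{HNI26}.
The algorithms of~\cite{IHYS23,SY26} regard a period as short only if it is repeated about $\sigma$ times, and this is the source of their factor $\sigma$.
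The idea that distance encodings of a periodic parameterized word are close to ordinary periodic words is not new.
Shinohara and Yoshinaka~\cite{SY26} use it for bi-infinite completions.
Jalsenius et al.~\cite{JPS13} use it in a randomized streaming algorithm with $O(|\Pi|\log m)$ words.
Our tools for exact matching are those of Crochemore and Perrin~\cite{CP91}.
In the parallel setting, Jargalsaikhan et al.~\cite{JHYS22} treat a large class of matching relations.
For the two relations in Theorem~\ref{thm:parallel}, their algorithm takes $O(\log^2 m)$ time and $O(n\log^2 m)$ work after the input has been encoded.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words}
Positions are numbered from $0$.
We write $w[i..j)$ for $w[i]\cdots w[j-1]$, $w[i..j]$ for $w[i..j+1)$, and $w[i..]$ for $w[i..|w|)$.
The length of the longest common prefix of $u$ and $v$ is $\lcp(u,v)$.
A positive integer $p$ is a \emph{period} of $w$ if $w[x]=w[x+p]$ for all $0\le x<|w|-p$.
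The smallest period is $\per(w)$.
The following fact is folklore.

\begin{fact}\label{fac:period}
If $w$ has period $p$, and a subword of $w$ of length at least $p+q$ has period $q$, then $w$ has period $q$.
\end{fact}
\begin{proof}
Let the subword start at $a$.
Given $0\le x<|w|-q$, choose $y\in[a,a+p)$ with $y\equiv x \pmod p$.
Then $w[x]=w[y]=w[y+q]=w[x+q]$.
\end{proof}

We use the word RAM, where a machine word holds a position or a letter.
The input is read-only, and the occurrences are written to an output stream in increasing order.

\subsection{Parameterized equivalence}
We first dispose of constants.
Two words match if and only if they pass two tests.
They must become equal when every parameter is replaced by a new constant $\#$, and they must match when every constant is replaced by a new parameter $\$$.
Indeed, after the first test the letters $\$$ stand at the same positions in both words, so the bijection of the second test can be taken to fix $\$$.
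Both replacements can be made on the fly.
The first test is exact matching, which takes $O(n)$ time and $O(1)$ words with equality tests only~\cite{GS83}.
We run it alongside the second test and intersect the two increasing output streams.

From now on, \emph{all letters are parameters}, and $\sigma$ is the number of distinct letters of $P$.
This increases $\sigma$ by at most one.
We write $u\approx v$ if a bijection on letters maps $u$ to $v$.

The \emph{gap} $g_w(x)$ is the smallest $d\ge1$ with $d\le x$ and $w[x-d]=w[x]$, or $\infty$ if there is no such $d$.
The \emph{truncation} of a gap $d$ at level $\ell\ge0$ is
\[
\tr{d}{\ell}=\begin{cases} d & \text{if } d\le \ell,\\ \infty & \text{otherwise.}\end{cases}
\]
If two gaps have the same truncation at some level, they have the same truncation at every lower level.
We use this property throughout.

\begin{fact}[\cite{Baker96}]\label{fac:baker}
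$u[i..i+k)\approx v[j..j+k)$ if and only if $\tr{g_u(i+x)}{x}=\tr{g_v(j+x)}{x}$ for all $0\le x<k$.
\end{fact}

The \emph{weight} of position $x$ in $w$ is $\omega_w(x)=1+\min(g_w(x),x)$.
Over the occurrences of one letter, the values $\min(g_w(x),x)$ add up to the position of the last occurrence.
This gives the next fact.

\begin{fact}\label{fac:weight}
If $w$ has $\tau$ distinct letters, then $\sum_x\min(g_w(x),x)\le\tau|w|$. Hence the total weight of $w$ is at most $(\tau+1)|w|$.
\end{fact}

\subsection{Reading gaps in small space}
We cannot store the gaps, so we read them as follows.
Let $U$ and $V$ be words, possibly the same.
A \emph{probe} at position $x$ of $U$ and position $y$ of $V$, at a level $\ell\le\min(x,y)$, compares $\tr{g_U(x)}{\ell}$ with $\tr{g_V(y)}{\ell}$.
It returns the result of the comparison and the smaller value.
A \emph{sweep} is a sequence of probes at $(x,y),(x+1,y+1),\dots$, whose levels may vary.
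A \emph{series} is a sequence of sweeps in which neither of the two starting positions ever decreases.
We implement probes in two ways.

\begin{lemma}\label{lem:scan}
A probe can be made in $O(\min(\omega_U(x),\omega_V(y)))$ time with $O(1)$ words and equality tests.
\end{lemma}
\begin{proof}
For $d=1,\dots,\ell$, test whether $U[x-d]=U[x]$ and whether $V[y-d]=V[y]$.
Stop as soon as one of the two tests succeeds.
There are at most $\min(g_U(x),g_V(y),x,y)$ rounds.
\end{proof}

We may therefore \emph{charge} each probe to either of its two positions, and pay the weight of that position.

The second implementation uses dictionaries.
A \emph{marker} at position $x$ of $w$ is a dictionary that maps each letter of $w[0..x)$ to its last position before $x$.
It gives $g_w(x)$ by one lookup, and it advances to $x+1$ by one update.
It can also return to the position $x_0\le x$ of another marker on $w$ with $O(x-x_0)$ operations.
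For this, we take each $y\in[x_0,x)$ and copy the entry for $w[y]$ from the other marker, deleting our entry if the other marker has none.
An empty dictionary is a marker at $0$.

\begin{lemma}\label{lem:markers}
Suppose that two markers stand at each of the two starting positions of the first sweep of a series.
Then the series takes $O(t+D)$ dictionary operations, where $t$ is its number of probes and $D$ is the total increase of its starting positions.
\end{lemma}
\begin{proof}
On each side, one marker stays at the start of the current sweep.
The other one runs through the sweep and then returns to the first.
Both then advance to the start of the next sweep.
\end{proof}

Any constant number of series can be interleaved, each with its own markers.

\subsection{Maximal suffixes and critical positions}
Let $A$ be a word of length $N\ge1$ over an ordered set.
A positive integer $s$ is a \emph{local period} at position $c$ if $A[x]=A[x+s]$ whenever $\max(0,c-s)\le x<c$ and $x+s<N$.

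\begin{lemma}[\cite{CP91}]\label{lem:critical}
Take the starting positions of the lexicographically maximal suffixes of $A$ for the given order and for the reversed order, and let $c$ be the larger one.
Then $c<\per(A)$, and every local period at $c$ is at least $\per(A)$.
\end{lemma}

We call $c$ the \emph{critical position} of $A$.
The next lemma contains shift rules of the two-way algorithm~\cite{CP91}.
We include a proof because we use them separately from that algorithm.

\begin{lemma}\label{lem:shift}
Let $c$ be the critical position of $A$, let $B$ be a word, let $0\le i\le|B|-N$, and let $k=\lcp(A[c..],B[i+c..])$.
If $k<N-c$, then $A$ does not occur in $B$ at any of the positions $i,\dots,i+k$.
If $k=N-c$, then $A$ does not occur at any position strictly between $i$ and $i+\per(A)$.
\end{lemma}
\begin{proof}
Let $p=\per(A)$, and suppose that $A$ occurs at $i+s$ with $s\ge1$.
Then $A[x]=B[i+s+x]=A[x+s]$ whenever $x\ge0$ and $c\le x+s<c+k$.
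If $k=N-c$, this makes $s$ a local period at $c$, so $s\ge p$.

Now let $k<N-c$. Clearly $A$ does not occur at $i$.
If $s\le k$, then $A[x]=A[x+s]$ for all $\max(0,c-s)\le x<c$.
As $p$ is a period, $s\bmod p$ is either zero or a local period at $c$.
By Lemma~\ref{lem:critical} it is zero.
Thus $B[i+c+k]=A[c+k-s]=A[c+k]$, against the definition of $k$.
\end{proof}

We find maximal suffixes by the well-known two-pointer method (cf.~\cite{Shiloach81,CP91}).
What we need in addition is its pattern of access.
Here sweeps and series refer to comparisons of letters of $A$.

\begin{lemma}\label{lem:maxsuf}
With $O(1)$ words and $O(1)$ series of comparisons, we can compute the critical position of $A$, decide whether $\per(A)\le N/4$, and compute $\per(A)$ if so.
The comparisons can be charged to the positions of $A$ so that each position is charged $O(1)$ times.
\end{lemma}
\begin{proof}
Start with $i=0$ and $j=1$, and repeat the following step.
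Compute $k=\lcp(A[i..],A[j..])$ by a sweep.
If $j+k=N$, stop.
If $A[i+k]>A[j+k]$, set $j\gets j+k+1$.
Otherwise set $i\gets\max(i+k+1,j)$ and then $j\gets i+1$.
We always have $i<j\le N$, and neither pointer decreases, so the sweeps form a series.
A sweep that changes $i$ is charged to the positions $i,\dots,i+k$, which $i$ then passes.
Every other sweep is charged to its positions on the side of $j$, which $j$ passes unless we stop.
So each position is charged at most twice.

Call $y$ \emph{beaten} if $A[y..]$ is smaller than some suffix of $A$ and is not a prefix of that suffix.
A step beats $j,\dots,j+k$ in the first case and $i,\dots,i+k$ in the second.
Hence every $y<j$ other than $i$ is beaten.
When we stop, $p=j-i$ is a period of $A[i..]$.
So for $y\ge j$ the suffix $A[y..]$ is a proper prefix of $A[y-p..]$.
It follows that $A[i..]$ is the maximal suffix.
If it had a period $p'<p$, then $A[i+p'..]$ would be a prefix of it with $i+p'$ beaten.
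Then $i$ would be beaten too, which is impossible.
Thus $p=\per(A[i..])$.
A second run with the reversed order gives the critical position.

Finally, suppose that $q=\per(A)\le N/4$.
Then $p\le q$, and $i<q$ by Lemma~\ref{lem:critical}, so $|A[i..]|\ge p+q$.
By Fact~\ref{fac:period}, $p$ is a period of $A$, and hence $p=q$.
It therefore suffices to check that $p\le N/4$ and, by one more sweep, that $p$ is a period of $A$.
\end{proof}

\section{Upper bounds for small-space parameterized matching}\label{sec:upper}

This section proves our two main theorems.

\Linear*
\Constant*

For $0\le\ell<|w|$, the \emph{$\ell$-code} of $w$ is the word
\[
\tr{g_w(\ell)}{\ell}\;\tr{g_w(\ell+1)}{\ell}\;\cdots\;\tr{g_w(|w|-1)}{\ell}.
\]
Let $A_\ell$ be the $\ell$-code of $P$. It has length $m-\ell$, and comparing two of its letters is a probe at level $\ell$.
We call $\delta$ an \emph{$L$-bounded period} of $P$ if it is a period of $A_\ell$ for every $\ell\le L$.

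\begin{example}
For $P=\mathtt{abcdeafg}$, the only finite gap is $g_P(5)=5$.
We have $A_\ell=\infty^{8-\ell}$ for $\ell\le4$, and $A_5=5\,\infty\,\infty$.
So $1$ is a $4$-bounded period of $P$ but not a $5$-bounded period.
\end{example}

Codes give a necessary condition for a match, by Fact~\ref{fac:baker} and truncation.

\begin{observation}\label{obs:filter}
If $P\approx T[i..i+m)$, then $A_\ell$ occurs exactly at position $i$ of the $\ell$-code of $T$.
\end{observation}

Our plan is to find a number $r$ for which one code leaves only $O(n/r)$ candidates, while a bounded period lets us verify each candidate at only $r$ positions.
Formally, a triple of integers $(r,\delta,\ell)$ is an \emph{anchor} of $P$ if the following hold for $L=m-r$:
\begin{itemize}
\item[(A1)] $1\le\delta\le r\le m$, and $\delta$ is an $L$-bounded period of $P$;
\item[(A2)] $L\le\ell<m$ and $\per(A_\ell)>r/8$;
\item[(A3)] the last $r$ positions of $P$ have total weight at most $17\sigma r$.
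\end{itemize}

\begin{restatable}{theorem}{Anchor}\label{thm:anchor}
Every pattern has an anchor.
One can be computed in $O(\sigma m)$ time with $O(1)$ words and equality tests.
One can also be computed with $O(m)$ operations on $O(1)$ dictionaries of at most $\sigma$ keys each.
\end{restatable}

We first derive Theorems~\ref{thm:linear} and~\ref{thm:constant} from Theorem~\ref{thm:anchor}.
Fix an anchor $(r,\delta,\ell)$ and put $L=m-r$.
The next lemma describes the verification of a candidate.

\begin{lemma}\label{lem:verify}
Let $0\le i\le |T|-m$. Then $P\approx T[i..i+m)$ if and only if both of the following hold:
\begin{itemize}
\item[\textup{(V1)}] $\tr{g_P(x)}{x}=\tr{g_T(i+x)}{x}$ for all $L\le x<m$;
\item[\textup{(V2)}] $T[i..i+L)\approx T[i+\delta..i+\delta+L)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $x<L$ we have $x+\delta<m$, and (A1) gives $A_x[0]=A_x[\delta]$. In other words,
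\begin{equation}\label{eq:shift}
\tr{g_P(x)}{x}=\tr{g_P(x+\delta)}{x}\qquad(0\le x<L).
\end{equation}
By Fact~\ref{fac:baker}, $P[0..L)\approx P[\delta..\delta+L)$.
So an occurrence of $P$ satisfies (V2), and it satisfies (V1) by Fact~\ref{fac:baker}.

Conversely, assume (V1) and (V2).
We prove $\tr{g_T(i+x)}{x}=\tr{g_P(x)}{x}$ for all $0\le x<m$ by downward induction on $x$.
For $x\ge L$ this is (V1).
For $x<L$ we have
\[
\tr{g_T(i+x)}{x}=\tr{g_T(i+x+\delta)}{x}=\tr{g_P(x+\delta)}{x}=\tr{g_P(x)}{x}.
\]
The three equalities follow from (V2), from the claim for $x+\delta$ truncated to level $x$, and from~\eqref{eq:shift}.
Fact~\ref{fac:baker} completes the proof.
\end{proof}

Condition (V2) concerns only the text, and a single sweep evaluates it for all $i$.
For $0\le y<|T|-\delta$, compare $\tr{g_T(y)}{y}$ with $\tr{g_T(y+\delta)}{y}$.
If they are equal, let $e(y)=-1$.
Otherwise let $e(y)=y-d$, where $d$ is the smaller of the two values.

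\begin{lemma}\label{lem:slide}
For $0\le i\le|T|-m$, condition \textup{(V2)} holds if and only if $e(y)<i$ for all $0\le y<i+L$.
\end{lemma}
\begin{proof}
By Fact~\ref{fac:baker}, (V2) fails if and only if $\tr{g_T(y)}{y-i}\ne\tr{g_T(y+\delta)}{y-i}$ for some $y\in[i,i+L)$.
These two values differ exactly when the truncations at level $y$ differ and the smaller of them is at most $y-i$.
This is the condition $e(y)\ge i$.
For $y<i$, we always have $e(y)<y<i$.
\end{proof}

The text may contain many more letters than the pattern.
The next lemma removes this difficulty.

\begin{lemma}\label{lem:pieces}
The search reduces to searches in at most $n/m$ subwords of $T$, each of length less than $2m$ and with at most $2\sigma$ distinct letters.
Each subword can be located in $O(\sigma m)$ time with $O(1)$ words and equality tests, or with $O(m)$ operations on a dictionary of $O(\sigma)$ keys.
\end{lemma}
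\begin{proof}
Every interval of $m$ positions contains exactly one of the positions $z=m-1,2m-1,\dots$.
For such a $z<n$, take the smallest $a\ge z-m+1$ and the largest $b\le\min(n,z+m)$ such that each of $T[a..z]$ and $T[z..b)$ has at most $\sigma$ distinct letters.
The occurrences of $P$ that contain $z$ are exactly the occurrences inside $T[a..b)$.
We discard this subword if it is shorter than $m$.

To find $b$, move right from $z$, counting new letters, and stop at the $(\sigma+1)$-st or at the limit.
Whether a letter is new is decided by a dictionary, or by scanning back until we meet a copy of it or reach $z$.
The scans cost $O(\sigma m)$ in total by Fact~\ref{fac:weight}.
We find $a$ symmetrically. The number $\sigma$ itself is computed from $P$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:linear} and~\ref{thm:constant}]
Compute an anchor by Theorem~\ref{thm:anchor}.
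Let $A=A_\ell$, and compute its critical position $c$ by Lemma~\ref{lem:maxsuf}.
This takes $O(\sigma m)$ time or $O(m)$ dictionary operations.
By Lemma~\ref{lem:pieces}, it remains to meet the same bounds for a text $T$ with $m\le|T|<2m$ and at most $2\sigma$ distinct letters.
Gaps now refer to this shorter text.
Let $B$ be its $\ell$-code.
Starting from $i=0$, repeat the following while $i\le|T|-m$.
\begin{enumerate}
\item Compute $k=\lcp(A[c..],B[i+c..])$ by a sweep.
\item If $k<|A|-c$, the sweep \emph{fails}, and we set $i\gets i+k+1$.
\item Otherwise the sweep \emph{succeeds}. Test (V1) by a sweep, test (V2), and report $i$ if both hold. Then set $i\gets i+\floor{r/8}+1$.
\end{enumerate}
For (V2), we keep the maximum of the values $e(y)$ computed so far.
They come from one sweep, which we resume up to $y=i+L-1$ when needed.

By (A2), $\floor{r/8}+1\le\per(A)$.
So by Lemma~\ref{lem:shift}, Step~3 is reached at every occurrence of $A$ in $B$.
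Observation~\ref{obs:filter} and Lemmas~\ref{lem:verify} and~\ref{lem:slide} show that exactly the occurrences of $P$ are reported.

We now charge the probes.
A failing sweep is charged to its text positions $i+\ell+c,\dots,i+\ell+c+k$.
All later sweeps of Step~1 start to the right of these, so the failing sweeps charge each text position at most once.
The sweep for (V2) also charges each text position at most once.
Step~3 is reached at most $8m/r+1\le9m/r$ times, because $i<m$.
Each time, we charge the successful sweep and the sweep for (V1) to their pattern positions.
As $\ell\ge L$, these lie among the last $r$ positions of $P$.
In total there are $O(m)$ probes.
By Fact~\ref{fac:weight} and (A3), the total weight charged is at most
\[
2(2\sigma+1)\cdot2m+\frac{9m}{r}\cdot2\cdot17\sigma r=O(\sigma m).
\]
With Lemma~\ref{lem:scan}, this proves Theorem~\ref{thm:constant}.

For Theorem~\ref{thm:linear}, note that the sweeps form three series.
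Those of Step~1 start at $(\ell+c,\;i+\ell+c)$, those for (V1) start at $(L,\;i+L)$, and there is one sweep for (V2).
Placing the markers and emptying them afterwards takes $O(m)$ operations.
By Lemma~\ref{lem:markers}, so do the three series.
Thus the whole algorithm takes $O(n)$ operations on $O(1)$ dictionaries with $O(\sigma)$ keys each.
We use arrays for integer parameters and balanced search trees for ordered ones.
\end{proof}

We turn to Theorem~\ref{thm:anchor}.
The first lemma plays the part that the period extension lemma plays in~\cite{HTNIBR}.

\begin{lemma}\label{lem:extension}
Let $0\le\ell\le L'<m$, let $p$ be a period of $A_\ell$, and let $q$ be a period of $A_{L'}$.
If $p+q\le m-L'$, then $q$ is a period of $A_\ell$.
\end{lemma}
\begin{proof}
The suffix of $A_\ell$ of length $m-L'$ arises from $A_{L'}$ by truncating every letter at level $\ell$.
So this suffix has period $q$, and Fact~\ref{fac:period} applies.
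\end{proof}

A short suffix of an arbitrary pattern can be very heavy, since a single position can have weight close to $m$.
The second lemma shows that a bounded period spreads the weight evenly.

\begin{lemma}\label{lem:spread}
Let $\delta\le r\le\ceil{m/2}$, and let $\delta$ be an $(m-r)$-bounded period of $P$.
Then the last $r$ positions of $P$ have total weight at most $17\sigma r$.
\end{lemma}
\begin{proof}
Let $h=\floor{m/2}\le m-r$.
For $h\le x<m$, put $v(x)=\min(g_P(x),h)$.
Since $h\le x\le2h$,
\[
v(x)\le\min(g_P(x),x)\le2v(x).
\]
The value $v(x)$ is determined by the letter $A_h[x-h]$, and $A_h$ has period $\delta$.
So $v$ has the same sum $S$ on every block of $\delta$ consecutive positions in $[h,m)$.
This interval contains $\floor{(m-h)/\delta}\ge m/(4\delta)$ disjoint blocks.
By Fact~\ref{fac:weight}, $S\le4\sigma\delta$.
The last $r$ positions are covered by $\ceil{r/\delta}\le2r/\delta$ blocks.
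Hence their weight is at most $r+2\cdot(2r/\delta)\cdot4\sigma\delta\le17\sigma r$.
\end{proof}

With these two lemmas we can construct an anchor.

\Anchor*

\begin{proof}
Start with $r=m$ and $\delta=1$.
While $r\ge8$, perform the following \emph{round}, in which $r'=\ceil{r/2}$, $L=m-r$, and $L'=m-r'$.
\begin{itemize}
\item[(a)] If $\per(A_{L'})>r'/4$, return $(r,\delta,L')$. Otherwise let $q=\per(A_{L'})$.
\item[(b)] If some $x$ with $L<x<L'$ has $\tr{g_P(x)}{x}\ne\tr{g_P(x+q)}{x}$, return $(r,\delta,x)$.
\item[(c)] Set $r\gets r'$ and $\delta\gets q$.
\end{itemize}
If the loop ends because $r<8$, return $(r,\delta,m-r)$.

\paragraph{Conditions (A1) and (A3).}
We claim that $\delta$ is always an $(m-r)$-bounded period of $P$.
This holds at the start, because $A_0=\infty^m$.
Every round begins with $\delta\le r/4$: in the first round $\delta=1$ and $r\ge8$, and later this follows from (a) and (c).
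Suppose that a round reaches (c).
We show that $q$ is a period of $A_\ell$ for each $\ell\le L'$.

If $\ell\le L$, then $A_\ell$ has period $\delta$, and $\delta+q\le r/4+r'/4\le r'=m-L'$.
So Lemma~\ref{lem:extension} applies.
Now let $L<\ell\le L'$ and $\ell\le x<m-q$.
If $x<L'$, then $g_P(x)$ and $g_P(x+q)$ agree at level $x$, because (b) did not return.
If $x\ge L'$, they agree at level $L'$, because $q$ is a period of $A_{L'}$.
In both cases they agree at level $\ell$.
This proves the claim.

Since $\delta\le r$ at all times, (A1) holds throughout.
Condition (A3) also holds throughout, by Fact~\ref{fac:weight} when $r=m$ and by Lemma~\ref{lem:spread} afterwards.

\paragraph{Condition (A2).}
In all three cases, the third component of the returned triple lies in $[m-r,m)$.
If we return in (a), then $\per(A_{L'})>r'/4\ge r/8$.
If we return in (b), then $A_x[0]\ne A_x[q]$, so $q$ is not a period of $A_x$.
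Lemma~\ref{lem:extension} then forces $\per(A_x)+q>r'$, and so $\per(A_x)>3r'/4>r/8$.
If we return after the loop, then $r/8<1$ and there is nothing to prove.

\paragraph{Cost.}
We carry out (a) by Lemma~\ref{lem:maxsuf} and (b) by one sweep.
So a round consists of $O(1)$ series on the last $r$ positions of $P$, and it charges each of these positions $O(1)$ times.
By Lemma~\ref{lem:scan} and (A3), the round takes $O(\sigma r)$ time with $O(1)$ words.

For the dictionary implementation, keep an extra marker at $L$.
All other markers stay in $[L,m]$.
Before each series they return to $L$ and advance to their starting positions.
At the end of the round, all markers are brought to $L'$ in the same way.
By Lemma~\ref{lem:markers}, the round takes $O(r)$ operations.

The values of $r$ decrease geometrically and sum to $O(m)$, which gives both bounds.
\end{proof}

\section{Upper bounds for parallel matching}\label{sec:parallel}

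Conditions (A1) and (A2), Observation~\ref{obs:filter}, and Lemmas~\ref{lem:verify} and~\ref{lem:slide} were obtained without using any property of gaps other than Fact~\ref{fac:baker}.
They therefore hold for other relations that have such an encoding.
For a word $w$ over an ordered set, redefine $g_w(x)$ as the smallest $d\ge1$ with $w[x-d]\le w[x]$, or $\infty$ if there is none.
Park et al.~\cite{PBALP20} proved that Fact~\ref{fac:baker} then holds with $\approx$ meaning that the two words have the same Cartesian tree.

\Parallel*

\begin{proof}
On inputs of size $N$, each of the following tasks takes $O(\log\log N)$ time and $O(N)$ work on a CRCW PRAM:
exact pattern matching~\cite{BG90}, prefix minima or maxima~\cite{BSV93}, and finding for each element the nearest smaller one to its left~\cite{BSV93}.
Cut the text into $O(n/m)$ overlapping pieces of length less than $2m$, and treat them independently.
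For Cartesian trees, the gaps are given by the nearest smaller values of the pairs $(w[x],x)$.
For parameterized matching, the gaps are either given or are found by sorting these pairs, in $O(\log m)$ time and $O(m\log m)$ work per piece~\cite{Cole88}.
Constants are handled by one more exact search, as in Section~\ref{sec:prelim}.
After this, each probe takes constant time.

In the proof of Theorem~\ref{thm:anchor}, the tests (a) and (b) of a round depend only on $r$.
So we run them for all the values $r=\ceil{m/2^t}\ge8$ at once.
For (a), let $A=A_{L'}$, and find the first occurrence $s>0$ of $A[0..\ceil{r'/2})$ in $A$.
Suppose that $q=\per(A)\le r'/4$.
Then $q$ is such an occurrence.
If $s<q$, the prefix of $A$ of length $s+\ceil{r'/2}\ge s+q$ would have period $s$, and so would $A$ by Fact~\ref{fac:period}.
Hence $s=q$.
It thus suffices to check that $s$ exists, is at most $r'/4$, and is a period of $A$.
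Test (b) is a search for the first mismatch.
Each round takes $O(r)$ work, which is $O(m)$ in total.
The first round that returns, or the end of the loop if none does, gives $r$ and $\ell$.
The round before gives $\delta$, and $\delta=1$ if there is no such round.

Next, find all exact occurrences of $A_\ell$ in the $\ell$-code of the piece.
By (A2), every block of $\floor{r/8}+1$ consecutive positions contains at most one of them.
So we can test (V1) for all of them in constant time, with $O(r)$ operations for each of the $O(m/r)$ blocks.
By Lemma~\ref{lem:slide}, the prefix maxima of $e$ decide (V2) for all positions.
Each piece thus takes $O(\log\log m)$ time and $O(m)$ work.
\end{proof}

\section{Lower bounds for parameterized matching}\label{sec:lower}

The bounds in this section come from the familiar link with element distinctness.
We record them to show how far Theorems~\ref{thm:linear} and~\ref{thm:constant} can be improved.
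First, with equality tests alone, additional memory does not help in the worst case.

\begin{theorem}\label{thm:lower}
For all $1\le\sigma\le n$, every deterministic algorithm that accesses letters only through equality tests makes at least $(\sigma-1)n/2$ tests for some text of length $n$ and some pattern with $\sigma$ distinct letters.
\end{theorem}
\begin{proof}
Let $m=\sigma$, and let all $n+m$ letters of $P$ and $T$ be distinct.
Then every subword of $T$ of length $m$ is an occurrence.
Suppose that $T[x]$ and $T[y]$ are never compared, where $0<y-x<\sigma$.
If we replace $T[y]$ by $T[x]$, all tests have the same outcomes as before.
But a subword of length $m$ that contains both positions is no longer an occurrence.
So all such pairs must be compared, and every position belongs to at least $\sigma-1$ of them.
\end{proof}

For ordered alphabets, Amir et al.~\cite{AFM94} showed that the logarithmic factor in the running time is necessary in the comparison model, whatever the space.
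As for the space, let $n=m=\sigma$.
Then $P$ occurs in $T$ if and only if the letters of $T$ are distinct.
Yao~\cite{Yao94} proved that a comparison-based branching program that decides element distinctness in time $t$ with $S$ bits of space satisfies $tS=\Omega(n^{2-\varepsilon(n)})$, where $\varepsilon(n)=O(1/\sqrt{\log n})$.
In this case, the second algorithm of Theorem~\ref{thm:linear} and the algorithm of Theorem~\ref{thm:constant} both have $tS=O(n^2\log^2n)$.
So both are optimal up to a factor $n^{o(1)}$.
In particular, no comparison-based algorithm achieves near-linear time on all inputs with $O(\sigma^{1-\eta}\,\mathrm{polylog}\,n)$ words, for any fixed $\eta>0$.
We do not claim a space lower bound for integer alphabets.

\section{Conclusions}
We showed that parameterized matching can be solved in optimal time with space that depends only on the alphabet, and in $O(\sigma n)$ time with constant space.

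These results are the two ends of a possible trade-off.
We leave open whether $S$ words allow $O((n\sigma/S)\log(S+1))$ time over ordered alphabets for every $1\le S\le\sigma$.
It would also be interesting to obtain similar bounds for order-preserving matching, whose usual encoding is not obtained by truncation.

\end{document}
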